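\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfc}{\mathfrak{c}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\title[Projections with Prescribed Singularities]{Singular Curves of Any Degree and Projections with Prescribed Singularities}
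\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buczy\'nski, Ilten, and Ventura classified the singularities obtained by projecting a smooth curve of large degree from a linear space of dimension at most two. We remove the bound on the dimension of the center. A configuration of analytic singularity types occurs for some center $\PP^{\ell-1}$ exactly when its singularity degree $\delta$ is at most $\ell$, and these centers form an irreducible variety of explicit codimension.

In characteristic zero we also remove the condition relating $\ell$ to the degree: a linearly normal curve of genus $\rho_g$ and degree $d>2\rho_g$ has projections to $\PP^n$, $n\geq 3$, realizing every configuration with $\delta\leq\ell$ and embedding dimensions at most $n$. For rational curves in $\PP^3$ and $\PP^4$, these equisingular loci are irreducible of the expected dimension in every degree. This fails in $\PP^n$ for $n\geq 6$.
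\end{abstract}
\keywords{Projective curves, curve singularities, equisingular families, gap function, osculating space}
\subjclass[2020]{Primary: 14H20; Secondary: 14H50, 14H51, 14N15}
\maketitle

\section{Introduction}
\subsection{Motivation and Background}
Which singularities can be created by projecting a smooth curve, and how many conditions does each of them impose on the center of projection? For the rational normal curve, this asks for the singularities of all rational curves of degree $d$ in $\PP^n$, and for the dimensions of their equisingular families.

Let $X\subset\PP(V)$ be a smooth curve of genus $\rho_g$, embedded by a complete linear system of degree $d$, and project it to $\PP^n$, $n\geq 3$, from an $\ell$-dimensional subspace of $V$. Buczy\'nski, Ilten, and Ventura \cite[Theorem 1.2]{BIV} answer both questions under the two assumptions
\[
\ell\leq 3\qquad\text{and}\qquad 2\ell<d-2\rho_g .
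\]
They find $21$ singularity types. A configuration of these occurs if and only if the singularity degrees add up to at most $\ell$, and its codimension in the Grassmannian $G(\ell,V)$ is a sum of tabulated local contributions. Their proof treats the types one at a time. This cannot be continued for all $\ell$, since singularities eventually have moduli.

In this paper we drop the first assumption, and then determine how much remains true without the second.

\subsection{Our Approach and Results}
The ground field $\KK$ is algebraically closed. We fix a smooth irreducible non-degenerate projective curve $X\subset\PP(V)$ of degree $d$ and genus $\rho_g$, and put $\mcL=\CO_X(1)$. The linear system $W=V^*\subset H^0(X,\mcL)$ need not be complete. We write
\[
\dim V=n+1+\ell,\qquad n\geq 3,\quad \ell\geq 1 .
\]
Let $U\subset G(\ell,V)$ consist of those $L$ with $\PP(L)\cap X=\emptyset$. Each $L\in U$ gives a projection $\phi_L\colon X\to C_L\subset\PP^n$.

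A \emph{configuration} $\mcR=(R_1,\ldots,R_m)$ is a list of complete local rings of reduced curve singularities, taken up to isomorphism and order. We denote by $U_\mcR\subset U$ the locus where $\phi_L$ is birational and the singularities of $C_L$ are exactly those of $\mcR$. It is locally closed (Proposition~\ref{prop:closed}). We use four invariants of $\mcR$:
\begin{itemize}
\item $\delta$ is the sum of the singularity degrees ($\delta$-invariants);
\item $e$ is the largest embedding dimension;
\item $\mu$ is the largest multiplicity of a branch;
\item $\sigma=\sum\sigma(R_j)$ is the number of parameters involved in placing these singularities on a fixed smooth curve (Definition~\ref{defn:sigma}).
\end{itemize}
In characteristic zero, $\sigma(R_j)$ is the codimension of the derivations preserving $R_j$ among all derivations of its normalization.

Instead of listing singularities, we first construct an abstract singular curve with normalization $X$, and then vary the way in which $\mcL$ descends to it. This gives our first result, valid in every characteristic.

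\begin{thm}[See \S\ref{sec:centers}]\label{thm:1}
Let $\ell$ be arbitrary. Assume that every effective divisor of degree $2\ell+2$ imposes independent conditions on $W$. This holds if $W$ is complete and $2\ell<d-2\rho_g$.
\begin{enumerate}
\item\label{item:bir} For every $L\in U$, the map $\phi_L$ is birational and $\rho_a(C_L)-\rho_g\leq\ell$.
\item\label{item:mult} The gap functions of the singularities of $C_L$ are determined by the dimensions of the intersections of $(\Sym^{\ell+1}L^\perp)^\perp$ with the osculating multifiltrations of $H^0(X,\mcL^{\ell+1})^*$.
\item\label{item:sing} The locus $U_\mcR$ is non-empty if and only if $\delta\leq\ell$.
\item\label{item:flags} If $\delta\leq \ell$, then $U_\mcR$ is the disjoint union of dense open subsets of the members of a $(\delta+\sigma)$-parameter family of Schubert varieties $\{L\supset\Lambda\}$, with $\dim\Lambda=\delta$.
\item\label{item:codim} If $\delta\leq\ell$, then $U_\mcR$ is irreducible of codimension $n\delta-\sigma$ in $G(\ell,V)$.
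\end{enumerate}
\end{thm}

The bound in (\ref{item:bir}) fails as soon as $2\ell+2$ distinct points of $X$ are linearly dependent (Proposition~\ref{prop:sharp}). The existence statement, in contrast, holds far beyond this range.

\begin{thm}[See \S\ref{sec:osc}]\label{thm:2}
Assume that $\KK$ has characteristic zero and that $\delta\leq\ell$.
\begin{enumerate}
\item\label{item:complete} If $W$ is complete and $d>2\rho_g$, then $U_\mcR$ is non-empty if and only if $e\leq n$.
\item\label{item:any} For arbitrary $X\subset \PP(V)$, the configuration $\mcR$ occurs with its branches at general points of $X$ if and only if $e\leq n$ and the general osculating $(\mu-1)$-plane meets $X$ only at its point of contact.
\end{enumerate}
When the conditions in either statement hold, $U_\mcR$ has an irreducible component of codimension $n\delta-\sigma$.
\end{thm}

For $\mu\leq 2$ the osculating condition is automatic, since by Kaji \cite[Theorem 3.1]{Kaji} the general tangent line of a smooth non-planar curve in characteristic zero does not meet the curve again. For rational curves we can also control the other components of $U_\mcR$.

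\begin{thm}[See \S\ref{sec:rational}]\label{thm:3}
Assume that $\KK$ has characteristic zero, and let $X$ be the rational normal curve of degree $d$. Assume that $\delta\leq d-n$ and $e\leq n$. If
\[
n\in\{3,4\}\qquad\text{or}\qquad (n+2)d>(2n-2)\delta+n+8,
\]
then $U_\mcR$ is non-empty and irreducible of codimension $n\delta-\sigma$.
\end{thm}

\begin{cor}[See \S\ref{sec:2n}]\label{cor:2n}
In characteristic zero, let $3\leq n<d\leq 2n$. There is a non-degenerate rational curve of degree $d$ in $\PP^n$ with configuration $\mcR$ if and only if either $\delta\leq d-n$ and $e\leq n$, or $d=2n$, $\delta=n+1$, and all $R_j$ are Gorenstein.
\end{cor}

\begin{ex}[Double points]
In characteristic zero, $A_{2a}$ has $\delta=\sigma=a$, while $A_{2a-1}$ has $\delta=a$ and $\sigma=a+1$ (Remark~\ref{rem:der}). They contribute $a(n-1)$ and $a(n-1)-1$ to the codimension. For $a\leq 2$ these are the values in \cite[Table 1]{BIV}. Any collection of double points with total singularity degree $\delta$ occurs on rational space curves of every degree $d\geq\delta+3$, and in each degree these curves form an irreducible family.
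\end{ex}

\begin{rem}[Limits of the results]
For every $n\geq 6$, some inequality is needed in Theorem~\ref{thm:3}. Ours asks roughly for $d/\delta>2-6/(n+2)$, and Example~\ref{ex:trigonal} gives counterexamples with $d/\delta$ approaching $2-6/(n+1)$. We do not close this gap, and we do not decide whether the inequality can be dropped for $n=5$.

For $\delta\leq 3$ in characteristic zero, gap functions determine singularity types \cite[Proposition 5.4]{BIV}. Thus Theorem~\ref{thm:1}(\ref{item:mult}) separates the two pairs of types left ambiguous in \cite[Remark 6.4]{BIV}. For large $\ell$, no discrete data can determine the analytic type. Note also that the Schubert varieties in (\ref{item:flags}) are smaller than those of \cite{BIV}, and move with more parameters.
\end{rem}

\subsection{Related Work and Organization}
Gap functions and multifiltrations come from \cite{BIV}, as does the argument for Theorem~\ref{thm:1}(\ref{item:bir}). Cotterill, Feital, Lima, and Martins \cite{CFM,CLM} estimate the codimension of loci of cuspidal rational curves with given value semigroup, for $d\geq 2\delta-2$. Cotterill, Lima, Martins, and Reis \cite[Theorem 1.1]{CLMR} determine the codimension for one cusp $A_{2\delta}$ when $n\leq 2\delta\leq d$. Spaces of subalgebras with fixed normalization were introduced by Ishii \cite{Ishii}. The orbits used below are essentially van der Wyck's crimping spaces; see \cite{BGS}.

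Theorem~\ref{thm:2} is a singular analogue of Halphen's theorem on embeddings of degree $g+3$ \cite[IV.6.1]{Hartshorne}, with the added constraint that the pullback to $X$ is prescribed. Theorem~\ref{thm:3} is modelled on Ein's irreducibility theorems for Hilbert schemes of smooth curves \cite{Ein1,Ein2}. We take from them the tangent space estimate by projection from general points. The degree argument which finishes the smooth case is not available for curves with many cusps, and we replace it by a count of parameters. Example~\ref{ex:trigonal} adapts Harris's trigonal examples, reported in \cite{Ein1}.

In \S\ref{sec:gap} we construct the parameter spaces, and in \S\ref{sec:centers} we prove Theorem~\ref{thm:1}. Osculating spaces at general points are studied in \S\ref{sec:osc}, leading to Theorem~\ref{thm:2}. Rational curves are the subject of \S\ref{sec:rational}.

\section{Gap Functions and Equisingular Loci}\label{sec:gap}
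\subsection{Preliminaries}
For an effective divisor $D$ on $X$, let $W(-D)$ be the space of sections in $W$ vanishing on $D$, and put $\F^D=W(-D)^\perp\subset V$. As $D$ ranges over the divisors supported on given points, these spaces form the multifiltration of \cite{BIV}.

Given distinct points $P_1,\ldots,P_r\in X$, put
\[
S=\prod_{j=1}^r\widehat\CO_{X,P_j}\cong\prod_{j=1}^r\KK[[t_j]] .
\]
For a subspace $I\subset S$ and a divisor $D$ supported on the $P_j$, the \emph{gap function} $\lambda_I(D)$ is the codimension of the image of $I$ in $\CO_D$.

We use the following facts from \cite[Chapter IV]{Serre}. A subalgebra $R\subset S$ of finite codimension $\delta$ determines an integral curve $C$ of arithmetic genus $\rho_g+\delta$ with normalization $\nu\colon X\to C$. Its complete local rings at the images of the $P_j$ are the local factors of $R$, and it is smooth elsewhere. The conductor $\mfc$, which is the largest ideal of $S$ contained in $R$, satisfies
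\begin{equation}\label{eqn:cond}
\dim S/\mfc\leq 2\delta .
\end{equation}
Its divisor is supported exactly on the points over the singularities. We have $\lambda_R(D)\leq\delta$, with equality if and only if $D$ contains the conductor divisor.

For $L\in U$ we always write $M=L^\perp\subset W$. Given $D$, choose $s\in M$ vanishing nowhere on $D$, and let $\lambda_L(D)$ be the codimension of the subalgebra of $\CO_D$ generated by $M/s$. This is $\deg D$ minus the length of the scheme $\phi_L(D)$. Put
\[
\delta(L)=\sup_D\lambda_L(D).
\]
If $\phi_L$ is birational, then $\lambda_L$ records the gap functions of the singularities of $C_L$, and $\delta(L)=\rho_a(C_L)-\rho_g$. Otherwise, sums of fibers of $\phi_L$ show that $\delta(L)=\infty$. Applied to the algebra generated by $M/s$, the Key Lemma of \cite{BIV} reads as follows.

\begin{lemma}[{\cite[Lemma 2.5]{BIV}}]\label{lemma:key}
Let $\gamma\geq 0$. Then $\delta(L)>\gamma$ if and only if $\lambda_L(D)>\gamma$ for some $D$ of degree $2\gamma+2$.
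\end{lemma}

\begin{lemma}\label{lemma:semi}
The functions $(L,D)\mapsto\lambda_L(D)$ and $L\mapsto\delta(L)$ are upper semicontinuous.
\end{lemma}
\begin{proof}
Since $1\in M/s$, the images of $\Sym^q(M/s)$ in $\CO_D$ increase strictly with $q$ until they reach the algebra generated by $M/s$. So for $q\geq\deg D$, the number $\lambda_L(D)$ is the corank of $\Sym^qM\to H^0(\mcL^q|_D)$. This gives the first claim. The second follows from Lemma~\ref{lemma:key}, because the symmetric powers of $X$ are proper.
\end{proof}

\subsection{The Parameter Space}
Fix a configuration $\mcR$ with $r$ branches in total. Regard $R=\prod R_j$ as a subalgebra of its normalization $S=\prod_{j=1}^r\KK[[t_j]]$. Fix $k\geq 4\delta$ and put $\bar S=S/\langle t_1^k,\ldots,t_r^k\rangle$. By \eqref{eqn:cond}, subspaces of $S$ containing $\mfc^2$ can be identified with their images in $\bar S$.

Let $G$ be the connected algebraic group of substitutions $t_j\mapsto a_{j1}t_j+a_{j2}t_j^2+\cdots$, with $a_{j1}\neq0$, acting on $\bar S$. Isomorphisms of singularities extend to their normalizations. Hence a subalgebra of $S$ of finite codimension has type $\mcR$ if and only if it lies in the orbit $G\cdot R$ after renumbering the branches.

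\begin{defn}\label{defn:sigma}
We put $\sigma=r+\dim G\cdot R$. This is independent of $k$, and is the sum of the corresponding numbers $\sigma(R_j)$.
\end{defn}

\begin{rem}\label{rem:der}
Suppose that $\KK$ has characteristic zero. A derivation $\sum w_j\partial/\partial t_j$ preserving $R$ also preserves $\mfc$, so all $w_j(0)$ vanish. These derivations give the Lie algebra of the stabilizer of $R$ in $G$. Thus $\sigma$ is their codimension among all derivations of $S$.

For $A_{2a}$, where $R=\KK[[t^2,t^{2a+1}]]$, the condition is that $w$ contains none of $1,t^2,\ldots,t^{2a-2}$. Hence $\sigma=a$. For $A_{2a-1}$, where $R$ consists of the pairs of series agreeing modulo $t^a$, the conditions are $w_1\equiv w_2 \bmod t^a$ and $w_1(0)=0$. Hence $\sigma=a+1$.
\end{rem}

\begin{con}\label{con}
For $P=(P_1,\ldots,P_r)\in X^r$, write $kP$ for the divisor $k\sum P_j$. Let $\mcB$ be the set of pairs $b=(P,E)$, where the $P_j$ are distinct and $E\subset H^0(\mcL|_{kP})$ is a subspace which becomes $R\subset\bar S$ for some choice of local parameters and local trivializations of $\mcL$. This is a locally trivial bundle over an open subset of $X^r$. Its fiber is the orbit of $R$ under $\bar S^*\rtimes G$ in a Grassmannian, where $\bar S^*$ is the group of units. So $\mcB$ is a smooth irreducible variety.

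The space $E$ determines the algebra $R_b=\{f : fE\subset E\}$, and hence a curve $\nu\colon X\to C_b$ with configuration $\mcR$. The sections of $\mcL$ whose jets lie in $E$ form a line bundle $\mcM_b\subset\nu_*\mcL$ on $C_b$ with $\nu^*\mcM_b=\mcL$. For fixed $P$ and $R_b$, the possible $E$ are parametrized by $S^*/R_b^*$, which has dimension $\delta$. Therefore
\[
\dim\mcB=\sigma+\delta .
\]
Let $W_b$ be the kernel, and $i(b)$ the corank, of the map
\begin{equation}\label{eqn:ev}
W\longrightarrow H^0(\mcL|_{kP})/E\cong\KK^\delta .
\end{equation}
Thus $\dim W_b=n+1+\ell-\delta+i(b)$. Finally, put
\[
\mcI=\{(b,L)\in\mcB\times U\ :\ L^\perp\subset W_b,\ \ \delta(L)\leq\delta\} .
\]
\end{con}

If $L\in U$ and $L^\perp\subset W_b$, then $\phi_L$ factors through $C_b$. The open condition $\delta(L)\leq\delta$ then says that $C_b\to C_L$ is an isomorphism. Conversely, $L\in U_\mcR$ determines $b$ up to the numbering of the branches, by $(C_b,\mcM_b)=(C_L,\CO_{C_L}(1))$. Hence the projection $\pi\colon\mcI\to U$ has image $U_\mcR$ and finite fibers.

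\begin{prop}\label{prop:closed}
The locus $U_\mcR$ is locally closed, and $\pi\colon\mcI\to U_\mcR$ is finite.
\end{prop}
\begin{proof}
The set $U_\delta=\{L:\delta(L)=\delta\}$ is locally closed by Lemma~\ref{lemma:semi}. Let $\mathcal G$ be the Grassmann bundle, over all of $X^r$, of subspaces of codimension $\delta$ in $H^0(\mcL|_{kP})$. Then $\mcI$ is locally closed in $\mathcal G\times U_\delta$. Let $\overline\mcI$ be its closure there, which is proper over $U_\delta$. It suffices to show that every $(P,E,L)\in\overline\mcI$ with $L\in U_\mcR$ lies in $\mcI$. Indeed, then $U_\mcR=\pi(\overline\mcI)\setminus\pi(\overline\mcI\setminus\mcI)$, and $\mcI$ is the full preimage of this set.

By semicontinuity, $\lambda_L(kP)\geq\delta$. So the $P_j$ include the $r$ points over the singularities of $C_L$, and in particular they are distinct. Choose $s\in M$ vanishing at no $P_j$, and extend it to nearby $L$. The conditions $M|_{kP}\subset E$ and $(M/s)E\subset E$ are closed, so they hold at our point. Hence $E/s$ contains the algebra generated by $M/s$. The two are equal, since both have codimension $\delta$.

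This algebra thus lies in the closure of $G\cdot R$. Since it has type $\mcR$, its orbit has the same dimension as $G\cdot R$. So it lies in $G\cdot R$, and $(P,E,L)\in\mcI$.
\end{proof}

\subsection{Schubert Conditions}
Let $U_\mcR^\circ\subset U_\mcR$ be the locus where $i(b)=0$. It is open by Proposition~\ref{prop:closed}.

\begin{prop}\label{prop:main}
Assume that $\delta\leq\ell$.
\begin{enumerate}
\item\label{item:lower} Every component of $\mcI$ has dimension at least $\sigma+\delta+(n+1)(\ell-\delta)$.
\item\label{item:reg} The open subset $\{i(b)=0\}$ of $\mcI$, if non-empty, is irreducible of this dimension. In that case $U^\circ_\mcR$ is irreducible of codimension $n\delta-\sigma$.
\item\label{item:star} Suppose that $e\leq n$, and that $b\in\mcB$ has the following property:
\begin{equation}\tag{$*$}\label{eqn:star}
W\to H^0(\nu_*\mcL/I_Z\mcM_b)\text{ is onto for every $Z\subset C_b$ of length two.}
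\end{equation}
Then $i(b)=0$, and $(b,L)\in\mcI$ for a general $L\supset W_b^\perp$.
\end{enumerate}
\end{prop}
\begin{proof}
The condition $L^\perp\subset W_b$ is the vanishing of a section of a vector bundle of rank $(n+1)\delta$ on $\mcB\times G(\ell,V)$. This gives (\ref{item:lower}). Over the open subset of $\mcB$ where $i(b)=0$, it defines a bundle with fibers $G(n+1,W_b)$, of dimension $(n+1)(\ell-\delta)$. The remaining conditions are open, which gives (\ref{item:reg}).

Property \eqref{eqn:star} implies that \eqref{eqn:ev} is onto, and that $W_b\to H^0(\mcM_b|_Z)$ is onto for every $Z$. So $W_b$ embeds $C_b$ in $\PP^{n+\ell-\delta}$. The lines spanned by the schemes $Z$ sweep out a set of dimension at most $\max(3,e)\leq n$. A general linear space of codimension $n+1$ misses this set, so a general $M\subset W_b$ of dimension $n+1$ still embeds $C_b$.
\end{proof}

\section{Centers of Arbitrary Dimension}\label{sec:centers}
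\subsection{The Classification}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $\deg D\leq 2\ell+2$, then $W$ surjects onto $H^0(\mcL|_D)$, so the image of $M/s$ has codimension at most $\ell$ in $\CO_D$. Thus $\lambda_L(D)\leq\ell$. Lemma~\ref{lemma:key} gives $\delta(L)\leq\ell$, which is (\ref{item:bir}).

For the same $D$, the increasing chain in the proof of Lemma~\ref{lemma:semi} has stabilized by $q=\ell+1$. Moreover, $H^0(\mcL^{\ell+1})$ surjects onto $H^0(\mcL^{\ell+1}|_D)$, since it contains $s^\ell W$. Taking annihilators in $H^0(\mcL^{\ell+1})^*$, we obtain
\[
\lambda_L(D)=\dim\left((\Sym^{\ell+1}M)^\perp\cap H^0(\mcL^{\ell+1}(-D))^\perp\right).
\]
An arbitrary $D$ may be replaced by its greatest common divisor with the conductor without changing $\lambda_L(D)$. By \eqref{eqn:cond}, $\lambda_L(D)$ is therefore the maximum of $\lambda_L(D')$ over $D'\leq D$ with $\deg D'\leq 2\ell$. This proves (\ref{item:mult}).

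By (\ref{item:bir}), $U_\mcR$ is empty if $\delta>\ell$. Assume that $\delta\leq\ell$. We claim that every $b\in\mcB$ satisfies \eqref{eqn:star}. Given $Z$, add the points over $Z$ to the $P_j$, enlarging $S$ and $R_b$ accordingly. Then $\KK+I_Z$ is a subalgebra of codimension $\delta+1$ in $S$. Let $\mfc'$ be its conductor. The image of $\mfc'$ in the two-dimensional algebra $R_b/I_Z$ is an ideal contained in $\KK\cdot 1$, so it is zero. Hence $\mfc'\subset I_Z$. By \eqref{eqn:cond}, $\mfc'$ has colength at most $2\delta+2\leq 2\ell+2$. So $W$ surjects onto $\mcL/\mfc'\mcL$, and \eqref{eqn:star} follows.

We also have $e\leq n$. Indeed, the hypothesis forces $\dim V\geq2\ell+2$, that is, $n\geq\ell+1$. The embedding dimension of a reduced curve singularity is at most its multiplicity. The multiplicity is the length of the fiber $D$ of the normalization, and $\deg D-1=\lambda_R(D)\leq\delta$.

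Proposition~\ref{prop:main} now gives (\ref{item:sing}) and (\ref{item:codim}). It also gives (\ref{item:flags}) with $\Lambda=W_b^\perp$, since $L\in U_\mcR$ determines $b$ up to numbering.
\end{proof}

\subsection{Sharpness}
\begin{prop}\label{prop:sharp}
If some $2\ell+2$ distinct points of $X$ are linearly dependent, then $\delta(L)>\ell$ for some $L\in U$.
\end{prop}
\begin{proof}
Choose a dependent set of distinct points of the smallest possible size $h\geq3$, represented by vectors $v_1,\ldots,v_h$ with sum zero. Put $w_j=v_{2j-1}+v_{2j}$.

If $h=2a+2$, let $L_0=\langle w_1,\ldots,w_a\rangle$. By minimality of $h$, $\PP(L_0)$ misses $X$. Since $w_{a+1}\in L_0$, the projection identifies $a+1$ disjoint pairs of points.

If $h=2a+1$, then $L'=\langle w_1,\ldots,w_{a-1}\rangle$ likewise misses $X$. Together with the last three vectors it spans a space $L''$ of dimension $a+1$, which contains only finitely many points of $X$. A general hyperplane $L_0$ of $L''$ containing $L'$ misses $X$. The projection from it identifies $a-1$ pairs and one triple.

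In both cases $\dim L_0=a\leq\ell$, and a finite subset of $X$ loses at least $a+1$ points under the projection. Enlarge $L_0$ a total of $\ell-a$ times, each time by a general point of a general secant line. The center stays disjoint from $X$, and each step identifies a new pair.
\end{proof}

This applies to the complete system of $\omega_X(D)$, with $D$ reduced of degree $2\ell+2$ and $\rho_g+\ell\geq3$. Here $2\ell=d-2\rho_g$, so the numerical condition in Theorem~\ref{thm:1} cannot be weakened.

\section{Osculating Spaces and Existence}\label{sec:osc}
From now on, $\KK$ has characteristic zero.

\subsection{Osculating Spaces at General Points}\label{sec:general}
In this subsection we only assume that $X\to\PP(V)$ is birational onto a non-degenerate curve, and we put $\dim V=N+1$. Let $f$ be a local lift of this map to $V$, so that $\F^{\alpha P}$ is spanned by $f(P),\ldots,f^{(\alpha-1)}(P)$. Any linear system has vanishing orders $0,1,2,\ldots$ at a general point. Adding one point at a time, we get
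\begin{equation}\label{eqn:general}
\dim\F^D=\min(\deg D,N+1)\qquad\text{for $D=\textstyle\sum\alpha_jP_j$ with general $P_j$.}
\end{equation}
We say that \emph{$(O_\mu)$ holds} if, for general $P$, no point $x\neq P$ of $X$ has $f(x)\in\F^{\mu P}$. Condition $(O_1)$ always holds.

In the following proofs, points depending on general points are treated as algebraic functions of them, and are differentiated as in Terracini's lemma.

\begin{lemma}\label{lemma:general}
Let $D=\sum\alpha_jP_j$ with general points $P_j$.
\begin{enumerate}
\item\label{item:meet} Suppose that $(O_\mu)$ holds, that all $\alpha_j\leq\mu$, and that $\deg D\leq N-1$. Then $f(x)\in\F^D$ only for $x$ in the support of $D$.
\item\label{item:inner} If $\deg D\leq N-2$, then the projection of $X$ from $\F^D$ is birational onto its image.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case take a counterexample of minimal degree, with all $\alpha_j>0$.

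In (\ref{item:meet}), at least two points occur in $D$, by $(O_\mu)$. We have
\[
f(x)=\sum_j\sum_{q<\alpha_j}c_{jq}f^{(q)}(P_j),
\]
and each top coefficient $c_{j,\alpha_j-1}$ is non-zero by minimality. Differentiating with respect to $P_j$ shows that $f^{(\alpha_j)}(P_j)\in\F^D+\langle f'(x)\rangle$. Hence $\dim\F^{D+P_1+P_2}\leq\deg D+1$, contradicting \eqref{eqn:general}.

In (\ref{item:inner}), we have $D\neq0$. For a further general point $x$, there are $y\neq x$ and $c\neq0$ with
\[
f(x)+cf(y)=\sum_j\sum_{q<\alpha_j}c_{jq}f^{(q)}(P_j).
\]
Again $c_{1,\alpha_1-1}\neq0$ by minimality. Differentiating with respect to $x$ gives $\F^{D+2x}\subset\F^D+\langle f(y),f'(y)\rangle$, and by \eqref{eqn:general} this is an equality. Differentiating with respect to $P_1$ then gives $f^{(\alpha_1)}(P_1)\in\F^{D+2x}$. This contradicts \eqref{eqn:general} for $D+P_1+2x$.
\end{proof}

\begin{lemma}\label{lemma:ode}
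Suppose that $\mu\leq N$ and that $(O_\mu)$ fails. Then for every non-constant $h\in\KK(X)$,
\[
\dim\{a\in W: ha\in W\}\leq\mu-1 .
\]
\end{lemma}
\begin{proof}
Regard $W$ as a space of rational functions. There is an algebraic function $x\neq P$ of the general point $P$ with $f(x)\in\F^{\mu P}$. It is non-constant: since $\mu\leq N$, the divisor $\mu P$ imposes $\mu$ conditions on any fixed hyperplane in $W$. So there is a linear differential operator $\mcD=\sum_{j\leq q}c_j\partial^j$, with coefficients in a finite extension of $\KK(X)$ and $c_q\neq0$, such that
\[
a(x)=\mcD a\qquad\text{for all }a\in W.
\]
Here $q\leq\mu-1$, and $q\geq1$ by birationality.

If $a$ and $ha$ both lie in $W$, then $\mcD(ha)-h(x)\mcD a=0$. In this equation the coefficient of $a^{(q)}$ is $c_q(h-h(x))$. If that vanishes, the coefficient of $a^{(q-1)}$ is $qc_qh'\neq0$. Thus $a$ satisfies a non-zero linear differential equation of order at most $q$, whose solution space has dimension at most $q$ over $\KK$.
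\end{proof}

\begin{cor}\label{cor:osc}
If $W$ is complete, $d>2\rho_g$, and $2\mu\leq N+1$, then $(O_\mu)$ holds.
\end{cor}
\begin{proof}
There is a non-constant function $h$ on $X$ of degree at most $(\rho_g+3)/2$ \cite[V.1.1]{ACGH}. If $a\in W$ vanishes on its polar divisor, then $ha\in W$. So if $(O_\mu)$ failed, Lemma~\ref{lemma:ode} would give
\[
N+1-\frac{\rho_g+3}{2}\leq\mu-1\leq\frac{N-1}2,
\]
that is, $N\leq\rho_g$. But $N=d-\rho_g>\rho_g$.
\end{proof}

\subsection{Constructing the Projections}
We return to a smooth $X\subset\PP(V)$, so that $N=n+\ell$.

\begin{prop}\label{prop:exist}
Assume that $\delta\leq\ell$, that $e\leq n$, and that $(O_\mu)$ holds. Then for general $P\in X^r$, some $b=(P,E)\in\mcB$ satisfies \eqref{eqn:star}.
\end{prop}
\begin{proof}
Choose $P$ so that \eqref{eqn:general} and Lemma~\ref{lemma:general} apply to the finitely many divisors $D\leq kP$. Fix local parameters and trivializations at the $P_j$. We show that $E=v^{-1}R$ works for a general unit $v\in\bar S$. The curve $C=C_b$ does not depend on $v$. We will repeatedly use that $N\geq\delta+\max(3,e)$.

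A subscheme of $C$ of length two consists of a part supported at the singular points, and a divisor $Z'$ of degree $z\leq2$ on $X\setminus\{P_1,\ldots,P_r\}$. The ideal of the first part contains an ideal $I\subset R$ from the following finite list, in which $\mfm,\mfm'$ are maximal ideals of $R$, possibly equal:
\[
\begin{array}{c|ccc}
z&0&1&2\\ \hline
I&\mfm\mfm'&\mfm&R\\
\dim S/I&\leq\delta+e+1&\delta+1&\delta
\end{array}
\]
It suffices to show that for general $v$ and all $Z'$, the map
\[
W\to S/I\oplus H^0(\mcL|_{Z'}),\qquad w\mapsto(vw,w|_{Z'}),
\]
is onto. Let $Y_z\subset V$ be the union of the spaces $\F^{Z'}$. It is an irreducible constructible cone of dimension at most $2z$. Since $W$ surjects onto the second summand, the map can only fail to be onto if there is a non-zero functional $\eta$ on $S/I$ for which
\[
\eta_v\colon w\mapsto\eta(vw)
\]
lies in $Y_z$.

Let $D$ be the smallest divisor such that $\eta$ factors through $\CO_D$. Then $(v,w)\mapsto\eta(vw)$ is a perfect pairing on $\CO_D$, so $v\mapsto\eta_v$ is a linear surjection $\bar S\to\F^D$. The functionals $\eta$ with given $D$ depend, up to scaling, on at most $\lambda_I(D)-1$ parameters. Hence the bad $v$ lie in a proper closed subset of $\bar S$, provided that
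\begin{equation}\label{eqn:count}
\lambda_I(D)+\dim(Y_z\cap\F^D)\leq\dim\F^D\qquad\text{for all }0<D\leq kP .
\end{equation}

If $\deg D\geq N+1$, the right side of \eqref{eqn:count} is $N+1$. The left side is at most $\delta+e+1$, $\delta+3$, or $\delta+4$, according to $z$. So \eqref{eqn:count} holds.

Now let $\deg D\leq N$. Then $\F^D$ is a proper subspace of dimension $\deg D$, and it contains only finitely many points of $X$. The case $z=0$ is trivial. Let $h=\deg D-\lambda_R(D)\geq1$ be the dimension of the image of $R$ in $\CO_D$, so that $\deg D\leq\delta+h$. It remains to prove that
\begin{equation}\label{eqn:count2}
\dim(Y_1\cap\F^D)\leq h-1,\qquad\dim(Y_2\cap\F^D)\leq h .
\end{equation}
Since $Y_1$ and $Y_2$ are irreducible and span $V$, these dimensions are at most $1$ and $3$. This settles the case $h\geq3$.

If $h=2$, then $\deg D\leq N-1$, so the projection from $\F^D$ is non-constant. Hence the $Z'$ of degree two with $\F^{Z'}\cap\F^D\neq0$ form a family of dimension at most one. Only finitely many have $\F^{Z'}\subset\F^D$. Thus $\dim(Y_2\cap\F^D)\leq2$.

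If $h=1$, then $R$ restricts to the constants on $D$, so all coefficients of $D$ are at most $\mu$. Also $\deg D\leq N-2$, so both parts of Lemma~\ref{lemma:general} apply. The first gives $Y_1\cap\F^D=0$, and in particular no $\F^{Z'}$ is contained in $\F^D$. The second then shows that only finitely many $\F^{Z'}$ meet $\F^D$ non-trivially. Thus $\dim(Y_2\cap\F^D)\leq1$. This proves \eqref{eqn:count2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The condition $e\leq n$ is clearly necessary. If it holds together with $(O_\mu)$, then Propositions~\ref{prop:exist} and~\ref{prop:main} realize $\mcR$ at general points. They also show that $U_\mcR^\circ$ is a non-empty irreducible open subset of $U_\mcR$, of codimension $n\delta-\sigma$ in $G(\ell,V)$.

Conversely, let $L$ realize $\mcR$ at general points $P_j$, with a branch of multiplicity $\mu$ at $P_1$. Every section in $M$ vanishing at $P_1$ vanishes on $\mu P_1$; in particular $\F^{\mu P_1}\neq V$. If $x\neq P_1$ and $f(x)\in\F^{\mu P_1}$, it follows that $\phi_L(x)=\phi_L(P_1)$. So $x$ is another of the $P_j$. But these are general, and do not lie in $\F^{\mu P_1}$. Hence $(O_\mu)$ holds, proving (\ref{item:any}).

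For (\ref{item:complete}), let $\mfm\subset R$ be the maximal ideal of the singular point under $P_1$. Elements of $\mfm^2$ vanish to order at least $2\mu$ at $P_1$. So if $e\leq n$, then
\[
2\mu\leq\dim S/\mfm^2\leq\delta+e+1\leq N+1,
\]
and $(O_\mu)$ holds by Corollary~\ref{cor:osc}.
\end{proof}

\section{Rational Curves}\label{sec:rational}
\subsection{A Rank Estimate}
For finite-dimensional subspaces $A,B\subset\KK(t)$, consider the linear map
\[
\Phi_{A,B}\colon A\otimes B\to\KK(t)^2,\qquad a\otimes\beta\mapsto(a\beta,a'\beta).
\]
Since $(a\beta)'=a'\beta+a\beta'$, its kernel is unchanged when the roles of $A$ and $B$ are exchanged. We write $\Wr(a,\tilde a)=a\tilde a'-a'\tilde a$.

\begin{lemma}\label{lemma:rank}
Let $\dim A=N+1$ and $\dim B=i$, with $N\geq5$ and $2\leq i\leq N$. Suppose that $A$ maps $\PP^1$ birationally onto a curve of degree $d\geq2N$. Then
\[
\rk\Phi_{A,B}\geq2N+3i-4 .
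\]
\end{lemma}
\begin{proof}
We begin with two observations on arbitrary $A$ and $B$.

(a) \emph{If $A\neq 0$, $\dim B\geq2$, and $P$ is general, then replacing $A$ by $A(-P)$ lowers the rank by at least two.} Indeed, the map $(F_1,F_2)\mapsto(F_1(P),F_1'(P)-F_2(P))$ sends $\Phi(a\otimes\beta)$ to $a(P)(\beta(P),\beta'(P))$. These vectors span $\KK^2$, and they vanish for $a\in A(-P)$.

(b) \emph{If $\dim A\leq2$, then $\Phi$ is injective. If $\dim A=3$, its kernel is isomorphic to the space of $h\in\KK(t)$ with $h\Wr(a,\tilde a)\in B$ for all $a,\tilde a\in A$.} Indeed, if the $a_j$ form a basis, then $\sum a_j\otimes\beta_j$ lies in the kernel if and only if the vector $(\beta_j)$ is orthogonal to $(a_j)$ and $(a_j')$. In dimension three, this means that it is a multiple of their cross product.

The case $i=2$ follows from (b), with $A$ and $B$ exchanged. So let $i\geq3$. We apply \S\ref{sec:general} to the linear system $A$.

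Suppose first that $(O_2)$ fails. Let $B'\subset B$ be the three-dimensional subspace vanishing at $i-3$ general points. It has two Wronskians $w_1,w_2$ with non-constant ratio. By Lemma~\ref{lemma:ode}, the functions $h$ with $hw_1,hw_2\in A$ form a space of dimension at most one. Now (a) and (b), with $A$ and $B$ exchanged, give
\[
\rk\Phi_{A,B}\geq3(N+1)-1+2(i-3)=3N+2i-4\geq2N+3i-4 .
\]

Suppose now that $(O_2)$ holds. Let $D=P_1+\cdots+P_{N-2}$ be general. By (a), it suffices to show that $\Phi$ is injective on $A(-D)\otimes B$, since the rank is then at least $3i+2(N-2)$. By \eqref{eqn:general} and Lemma~\ref{lemma:general}(\ref{item:meet}), the base divisor of the net $A(-D)$ is exactly $D$, and the resulting map $\psi\colon\PP^1\to\PP^2$ is unramified at the $P_j$.

\smallskip
\noindent\textbf{Step 1.} \emph{The ramification points of $\psi$ do not move with $D$.} Otherwise there is a ramification point $x$ which is a non-constant algebraic function of the $P_j$. It differs from the $P_j$, so $f(x)\notin\F^D$. After renumbering, we have
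\[
f'(x)+cf(x)=\sum_{j=1}^qc_jf(P_j),\qquad c_1,\ldots,c_q\neq0 .
\]
Since $x$ is a general point of $\PP^1$, we have $q\neq0$ by \eqref{eqn:general} and $q\neq1$ by $(O_2)$. Put $D'=P_1+\cdots+P_q$. Differentiating with respect to each of $P_1,\ldots,P_q$ gives
\[
\F^{2D'}\subset\F^{D'}+\langle f(x),f''(x)\rangle .
\]
The right side has dimension at most $q+2\leq N$. By \eqref{eqn:general}, we must have $q=2$, and the inclusion is an equality. So $f(x)\in\F^{2P_1+2P_2}$. As $4\leq N-1$, this contradicts Lemma~\ref{lemma:general}(\ref{item:meet}).

\smallskip
\noindent\textbf{Step 2.} Consider pairs $(D,\Pi)$, where $\Pi=\langle a,\tilde a\rangle\subset A(-D)$ is a pencil. They depend on $N$ parameters. For a general pair, the function $g=a/\tilde a$ has degree $d-N+2\geq N$. Its ramification divisor is $\Gamma_0+\Gamma$, where $\Gamma_0$ is the ramification divisor of $\psi$, and $\Gamma$ is a general member of the moving part of the net of Wronskians of $A(-D)$.

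We claim that $(D,\Pi)\mapsto\Gamma$ is generically finite. By Step 1 there are only finitely many possibilities for $\Gamma_0$. A pencil of given degree on $\PP^1$ is determined up to finitely many choices by its ramification divisor (cf.~\cite{EH}). Indeed, the Wronskian is defined everywhere on the Grassmannian of pencils and is linear in the Pl\"ucker coordinates, so it is a finite morphism. Finally, a general fiber of $g$ consists of at least $N$ points of a general hyperplane section of the curve in $\PP^N$. By the general position theorem \cite[III.1]{ACGH}, they span that hyperplane. So the fibers of $g$ determine $\Pi$, and hence its base divisor $D$. This proves the claim, so the divisors $\Gamma$ form a family of dimension $N$.

\smallskip
\noindent\textbf{Step 3.} Suppose that $\Phi$ is not injective on $A(-D)\otimes B$ for general $D$. Choose $h\neq0$ as in (b). For general $\Pi$, the divisor $\Gamma$ avoids any given finite set, in particular the poles of $h$. So $\Gamma$ is part of the divisor of zeros of the non-zero element $h\Wr(a,\tilde a)$ of $B$. Such divisors form a family of dimension at most $i-1<N$. This contradicts Step 2.
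\end{proof}

\subsection{Irreducibility}
\begin{proof}[Proof of Theorem~\ref{thm:3}]
Here $W=\KK[t]_{\leq d}$ and $\ell=d-n$. By Theorem~\ref{thm:2}, $\mcI$ is non-empty. By Proposition~\ref{prop:main}(\ref{item:reg}), it suffices to exclude a component of $\mcI$ on which the generic value $i$ of $i(b)$ is positive.

The general fibers of such a component over its image $\mathcal Z\subset\mcB$ have dimension at most $(n+1)(\ell-\delta+i)$. So Proposition~\ref{prop:main}(\ref{item:lower}) gives
\begin{equation}\label{eqn:upper}
\operatorname{codim}_\mcB\mathcal Z\leq(n+1)i .
\end{equation}

Take a general $b=(P,E)\in\mathcal Z$, and choose the coordinate $t$ so that no $P_j$ is at infinity. Let $A=W_b$ be the kernel of \eqref{eqn:ev}, and let $B$ be the dual of its cokernel. Every functional on $\bar S$ is uniquely of the form
\[
s\mapsto\sum_j\operatorname{Res}_{P_j}s\beta\,dt,
\]
where $\beta\in\KK(t)$ vanishes at infinity and has poles only at the $P_j$. By the residue theorem, it annihilates $W$ exactly when $\beta$ vanishes to order at least $d+2$ at infinity. In this way we regard $B$ as an $i$-dimensional subspace of $\KK(t)$.

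The rank of \eqref{eqn:ev} is constant on $\mathcal Z$ near $b$. Hence $T_b\mathcal Z$ lies in the kernel of the derivative $T_b\mcB\to\operatorname{Hom}(A,B^*)$. By varying the trivializations, the local parameters, and the points $P_j$, we see that the image of this derivative contains all the forms
\[
a\otimes\beta\mapsto\sum_j\operatorname{Res}_{P_j}(ua+va')\beta\,dt,\qquad u,v\in S .
\]
If they all annihilate $\xi\in A\otimes B$, then both entries of $\Phi_{A,B}(\xi)$ are regular at the $P_j$. These entries have no other poles and vanish at infinity, so they are zero. Therefore
\begin{equation}\label{eqn:lower}
\operatorname{codim}_\mcB\mathcal Z\geq\rk\Phi_{A,B} .
\end{equation}

The system $A$ embeds $C_b$ as a curve of degree $d$ in $\PP^N$, where now $N=d-\delta+i\geq n+i$. If $i=1$, then $\rk\Phi_{A,B}=N+1>n+1$, contradicting \eqref{eqn:upper} and \eqref{eqn:lower}. So $i\geq2$ and $N\geq5$.

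The bundle $\mcM_b^2$ is non-special, since $2d>2\delta-2$. By the general position theorem, a general hyperplane section imposes at least $\min(d,2N-1)$ conditions on quadrics. As in Castelnuovo's bound, it follows that
\[
2d+1-\delta=h^0(\mcM_b^2)\geq N+1+\min(d,2N-1).
\]
Since $N+1+d>2d+1-\delta$, we must have $d\geq2N$. The inequality then becomes
\begin{equation}\label{eqn:cast}
3i\leq2\delta+1-d .
\end{equation}
Lemma~\ref{lemma:rank} applies. With \eqref{eqn:upper} and \eqref{eqn:lower} it gives $2N+3i-4\leq(n+1)i$, that is,
\[
2(d-\delta-2)\leq(n-4)i .
\]
For $n\leq4$ this is impossible, as $d-\delta\geq3$. For $n\geq5$, substituting \eqref{eqn:cast} gives $(n+2)d\leq(2n-2)\delta+n+8$, contrary to the hypothesis.
\end{proof}

\begin{ex}\label{ex:trigonal}
Let $\mcR$ consist of the plane cusp $R=\KK[[t^3,t^{3a+1}]]$, so that $\delta=3a$. The derivations in $R\cdot t\,\partial/\partial t$ preserve $R$, so $\sigma\leq\delta+1$.

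Let $d\equiv1\bmod3$ with $\delta+n\leq d\leq2\delta$. Let $A$ be spanned by the monomials in $R$ of degree at most $d$. It contains $1,t^3,t^{3a+1},t^{d-1},t^d$, so it defines a curve of degree $d$ whose only singularity is $R$. The gaps of $\langle3,3a+1\rangle$ larger than $d$ are $d+1,d+4,\ldots,2\delta-1$. Hence $\dim A=d+1-\delta+i$, where $i=(2\delta+1-d)/3$.

The general $(n+1)$-dimensional subspaces of $A$ give a subset of $U_\mcR$ of dimension $(n+1)(\ell-\delta+i)$. This exceeds the dimension of $U_\mcR^\circ$ when $(n+1)i>2\delta+1$, that is, when
\[
(n+1)d<(2n-4)\delta+n-2 .
\]
For every $n\geq6$ such $d$ exist once $a$ is large. By Theorem~\ref{thm:2}, $U_\mcR$ then has one component of the expected dimension and another of larger dimension.
\end{ex}

\subsection{Curves of Degree at Most \texorpdfstring{$2n$}{2n}}\label{sec:2n}
\begin{proof}[Proof of Corollary~\ref{cor:2n}]
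The curves in question are the birational projections $C_L$ of the rational normal curve, with $\ell=d-n$. Theorem~\ref{thm:2} settles the case $\delta\leq d-n$. Suppose that a configuration with $\delta>d-n$ occurs on $C$. By Theorem~\ref{thm:1} we have $d=2n$, and Castelnuovo's bound for integral curves \cite{Harris} gives $\delta=n+1$. Then $\chi(\CO_C(1))=n<h^0(\CO_C(1))$, so duality gives an injection $\CO_C(1)\to\omega_C$. Both sheaves have Euler characteristic $n$, so they are isomorphic. Thus $C$ is Gorenstein.

Conversely, let $\mcR$ be Gorenstein with $\delta=n+1$. On an integral Gorenstein curve of arithmetic genus at least two, $\omega_C$ is very ample unless there is a morphism $C\to\PP^1$ of degree two \cite[Theorem 1.6]{HartshorneGor}. The canonical embedding has degree $2n$ in $\PP^n$. So it suffices to find one curve $C_b$ without such a morphism.

If such a morphism exists, all singularities are double points. Let $m_2$ of them have two branches. The curve is determined by the double cover $X\to\PP^1$ and the images of the singular points, because an order in a quadratic algebra over a discrete valuation ring is determined by its colength. The cover depends on two parameters, up to automorphisms of the target, and the unibranch singularities lie over its two branch points. So the corresponding pairs $(P,R_b)$ depend on at most $2+m_2$ parameters. By Remark~\ref{rem:der}, the family of all pairs $(P,R_b)$ has dimension $\sigma=\delta+m_2>2+m_2$. Hence the general $C_b$ has no such morphism.
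\end{proof}

\end{document}
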